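\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uqg}{U_q(\g)}
\newcommand{\uql}{U_q(\mathfrak{l})}
\newcommand{\OqG}{\cO_q(G)}
\newcommand{\OqGG}{\cO_q(G\times G)}
\newcommand{\uqulu}{U_q(\mathfrak{u}\times\mathfrak{l}\times\mathfrak{u}^-)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Orbits and the Leading Term of the Coproduct}
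\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ganev's description of the orbits in the wonderful compactification for quantum groups, which identifies each partial associated graded algebra of $\OqG$ with an algebra of invariants in $\OqGG$. The isomorphism is the leading term of the coproduct, so it is automatically multiplicative. Its image is found by evaluating a linear map on one highest weight vector. The proof uses no representation theory of Levi subalgebras and no tensor product multiplicities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The behavior of a semisimple group $G$ at infinity is governed by the leading terms of its matrix coefficients. Geometrically, these are recorded by the wonderful compactification of De Concini and Procesi \cite{DCP} and by the Vinberg semigroup \cite{Vinberg}. Algebraically, they form the associated graded algebras of a family of filtrations on the coordinate ring of $G$.

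The algebraic point of view goes back to Popov \cite{Popov} and Grosshans \cite{Grosshans}. They filter a commutative $G$-algebra $M$ by highest weights and compare $\gr M$ with $(M^N\ot\cO(G/N^-))^T$, where $T$ is a maximal torus and $N$, $N^-$ are the opposite maximal unipotent subgroups that it normalizes. For $M=\cO(G)$ there is a version for every parabolic subgroup \cite[Remark 2.9]{BK}. In geometric form, it describes a fiber of the Vinberg semigroup through the $G\times G$ orbit of an idempotent; see \cite[Section 4]{Wang} and \cite[Lemma 2.1.11]{Schieder}. Ganev \cite{Ganev} proved the quantum analogue of this description, and the purpose of this paper is to simplify its proof.

\subsection{What are the quantum orbits?}

The $G\times G$ orbits in the wonderful compactification correspond to sets $I$ of simple roots. Let $\Lambda$ be the weight lattice of $G$, and let $\Lambda_I$ be the sublattice spanned by $I$. Recording highest weights modulo $\Lambda_I$ gives a filtration on the quantum coordinate algebra $\OqG$, with associated graded algebra $\gr_I(\OqG)$. Ganev defines the quantum orbit attached to $I$ as a noncommutative projective scheme built from this algebra.

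\subsection{Main result}

Let $q\in\C^\times$ not be a root of unity. The set $I$ determines two opposite parabolic subalgebras, with nilradicals $\mathfrak u$, $\mathfrak u^-$ and common Levi subalgebra $\mathfrak l$. We prove the following for every connected semisimple $G$ and every $I$.

\begin{theorem}[Theorem \ref{thm:main}; {\cite[Theorems 1.9 and 4.13]{Ganev}}]
There is a $U_q(\g\times\g)$-equivariant isomorphism of $\Lambda/\Lambda_I$-graded algebras
\[ \gr_I(\OqG)\;\simeq\;\OqGG^{\uqulu}. \]
\end{theorem}

The only earlier proof that we know for general $I$ is Ganev's (our references are to the arXiv version). It attaches a $\uql$-module to each irreducible $\uqg$-module, identifies it with a space of $U_q(\mathfrak u)$-invariants using the PBW theorem, and applies Schur's lemma for $\uql$. It then matches tensor product multiplicities for $\g$ with those for $\mathfrak l$, and verifies multiplicativity by a calculation in dual bases of intertwiners.

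Two observations replace these steps.
\begin{enumerate}
\item The coproduct is a filtered homomorphism from $\OqG$ to the \emph{graded} algebra $\OqG\ot\OqG$. Its leading term is therefore a homomorphism out of $\gr_I(\OqG)$.
\item When all the invariance conditions are imposed at once, an invariant amounts to a linear map between irreducible modules that is determined by its value on a highest weight vector.
\end{enumerate}
The theorem is Ganev's, and the map that we obtain coincides with the one in \cite{Ganev}. The use of leading terms is in the spirit of Popov and Grosshans, and (1) is an algebraic counterpart of the orbit map of the idempotent mentioned above. Our contribution is the shorter argument.

\subsection{Outline}

Section \ref{sec:prelim} fixes notation and states the textbook facts that we use. Section \ref{sec:orbits} contains the statement and proof of the theorem, and Section \ref{sec:sl2} illustrates it for $\SL_2$.

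\section{Preliminaries}\label{sec:prelim}

We work over $\C$. The facts in Sections \ref{subsec:qg} and \ref{subsec:mc} can be found in \cite[Chapters I.6--I.9]{BG}; see also \cite{Jantzen}.

\subsection{Algebraic groups and quantum groups}\label{subsec:qg}

Let $G$ be a connected semisimple group with Lie algebra $\g$, weight lattice $\Lambda$, dominant weights $\Lambda^+\subseteq\Lambda$, and simple roots $\alpha_1,\dots,\alpha_r$. The Hopf algebra $\uqg$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ are grouplike, and
\begin{align*}
\Delta(E_i)&=E_i\ot1+K_i\ot E_i, & S(E_i)&=-K_i^{-1}E_i, & \epsilon(E_i)&=0,\\
\Delta(F_i)&=F_i\ot K_i^{-1}+1\ot F_i, & S(F_i)&=-F_iK_i, & \epsilon(F_i)&=0.
\end{align*}
We write $\Delta(y)=y_{(1)}\ot y_{(2)}$. The dual of a module carries the action $x\cdot f=f\circ S(x)$.

We consider finite-dimensional modules of type $\mathbf 1$ with weights in $\Lambda$. Since $q$ is not a root of unity, the weight spaces are exactly the joint eigenspaces of the $K_i$. The operator $E_i$ raises weights by $\alpha_i$, the operator $F_i$ lowers them by $\alpha_i$, and weights add in tensor products. Every such module is a direct sum of irreducible modules $\cV_\lambda$, with $\lambda\in\Lambda^+$. A highest weight vector $v_\lambda\in\cV_\lambda$ has the following property.
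\begin{itemize}
\item[(HW)] The vectors $F_{i_1}\cdots F_{i_n}v_\lambda$, for $n\geq0$, span $\cV_\lambda$. The vectors of $\cV_\lambda$ killed by every $E_i$ are the multiples of $v_\lambda$.
\end{itemize}

\subsection{Matrix coefficients}\label{subsec:mc}

For a module $\cV$ as above, $v\in\cV$ and $f\in\cV^*$, let $c_{f,v}$ be the functional $x\mapsto f(xv)$ on $\uqg$. These functionals span the Hopf algebra $A=\OqG$, in which
\begin{equation}\label{eq:hopf}
c_{f,v}\,c_{g,w}=c_{f\ot g,\,v\ot w},\qquad \Delta(c_{f,v})=\sum_k c_{f,e_k}\ot c_{e^k,v}.
\end{equation}
Here $\{e_k\}$ and $\{e^k\}$ are dual bases of $\cV$ and $\cV^*$. The Peter--Weyl theorem states that $A=\bigoplus_{\lambda\in\Lambda^+}A_\lambda$, where $f\ot v\mapsto c_{f,v}$ maps $\cV_\lambda^*\ot\cV_\lambda$ isomorphically onto $A_\lambda$.

Put $R=\OqGG=A\ot A$. Applying the Peter--Weyl theorem to both factors gives
\begin{equation}\label{eq:R}
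R=\bigoplus_{\lambda,\mu\in\Lambda^+}\cV_\lambda^*\ot\Hom_\C(\cV_\mu,\cV_\lambda)\ot\cV_\mu,
\end{equation}
where $c_{f,u}\ot c_{g,v}$ corresponds to $f\ot X\ot v$ with $X(w)=g(w)u$. In this notation the coproduct inserts the identity map:
\begin{equation}\label{eq:coproduct}
\Delta(c_{f,v})=f\ot\id_{\cV_\lambda}\ot v\qquad(f\in\cV_\lambda^*,\ v\in\cV_\lambda).
\end{equation}

\subsection{Filtrations and gradings}\label{subsec:filt}

Fix $I\subseteq\{1,\dots,r\}$, and let $\Lambda_I$ be the sublattice spanned by the $\alpha_i$ with $i\in I$. Write $[\nu]$ for the class of $\nu$ in $\Lambda/\Lambda_I$; the \emph{class} of a weight vector is the class of its weight. Set $d'\leq d$ if $d-d'$ is a nonnegative integer combination of the $[\alpha_i]$ with $i\notin I$. These classes are linearly independent, so $\leq$ is a translation-invariant partial order on $\Lambda/\Lambda_I$. By (HW), every weight of $\cV_\lambda$ has class at most $[\lambda]$.

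\begin{definition}
For $d\in\Lambda/\Lambda_I$, let $A_{\leq d}=\bigoplus_{[\lambda]\leq d}A_\lambda$ and $A_{<d}=\bigoplus_{[\lambda]<d}A_\lambda$. Set
\[ \gr_I(\OqG)=\bigoplus_d A_{\leq d}/A_{<d}. \]
\end{definition}

All weights of $\cV_\lambda\ot\cV_\mu$ have class at most $[\lambda+\mu]$, so $A_{\leq d}A_{\leq e}\subseteq A_{\leq d+e}$ and $\gr_I(\OqG)$ is a graded algebra. As a vector space it is $\bigoplus_\lambda A_\lambda$, with $A_\lambda$ in degree $[\lambda]$. It carries the action $(y_1\ot y_2)\cdot c_{f,v}=c_{y_1f,\,y_2v}$ of $U_q(\g\times\g)=\uqg\ot\uqg$.

\begin{definition}\label{def:grading}
Grade $R$ by $\Lambda/\Lambda_I$ by giving $c_{f,u}\ot c_{g,v}$ degree $d$ when $u$ has class $d$. Let $\pi_d$ be the projection onto the component of degree $d$.
\end{definition}

By \eqref{eq:hopf}, this makes $R$ a graded algebra. In terms of \eqref{eq:R}, the map $\pi_d$ composes $X$ with the projection of $\cV_\lambda$ onto the sum of its weight spaces of class $d$.

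\section{The quantum orbits}\label{sec:orbits}

As in \cite[Section 4.3]{Ganev}, there are two commuting actions of $U_q(\g\times\g)$ on $R$. In terms of \eqref{eq:R}, they are as follows.
\begin{itemize}
\item The \emph{internal} action of $x_1\ot x_2$ sends $c_{f,u}\ot c_{g,v}$ to $c_{f,x_1u}\ot c_{x_2g,v}$. That is, it sends $f\ot X\ot v$ to $f\ot x_1XS(x_2)\ot v$.
\item The \emph{external} action of $y_1\ot y_2$ sends $f\ot X\ot v$ to $y_1f\ot X\ot y_2v$.
\end{itemize}
Let $\uql$ be the Hopf subalgebra of $\uqg$ generated by all the $K_i^{\pm1}$ and by the $E_i$, $F_i$ with $i\in I$. Let $\uqulu$ be the subalgebra of $U_q(\g\times\g)$ generated by
\[ E_i\ot1\quad(i\notin I),\qquad \Delta(y)\quad(y\in\uql),\qquad 1\ot F_i\quad(i\notin I); \]
see Remark \ref{rmk:conventions} for a comparison of conventions. An element of $R$ is \emph{invariant} if the internal action of this subalgebra on it is given by the counit.

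\begin{theorem}\label{thm:main}
The maps $\pi_d\circ\Delta:A_{\leq d}\to R$ induce an isomorphism of $\Lambda/\Lambda_I$-graded algebras
\[ \Phi:\gr_I(\OqG)\xrightarrow{\ \sim\ }\OqGG^{\uqulu}, \]
which is $U_q(\g\times\g)$-equivariant for the external action on the target.
\end{theorem}

The proof needs one lemma. Let $p_\lambda:\cV_\lambda\to\cV_\lambda$ be the projection onto the sum of the weight spaces of class $[\lambda]$, along the other weight spaces. Note that $p_\lambda v_\lambda=v_\lambda$.

\begin{lemma}\label{lem:invariants}
The space of invariants in $R$ is $\bigoplus_{\lambda\in\Lambda^+}\cV_\lambda^*\ot\C p_\lambda\ot\cV_\lambda$.
\end{lemma}

\begin{proof}
The internal action involves only the middle factors in \eqref{eq:R}, so we must find the invariant linear maps $X:\cV_\mu\to\cV_\lambda$. Invariance under $\Delta(\uql)$ means that $y_{(1)}XS(y_{(2)})=\epsilon(y)X$ for all $y\in\uql$. This holds if $X$ commutes with $\uql$, and conversely it implies $yX=y_{(1)}XS(y_{(2)})y_{(3)}=Xy$. Since $S(F_i)=-F_iK_i$, we conclude that $X$ is invariant if and only if
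\begin{equation}\label{eq:inv}
X\text{ commutes with }\uql,\qquad\text{and}\qquad E_iX=0=XF_i\ \text{ for } i\notin I.
\end{equation}

The map $p_\lambda$ satisfies \eqref{eq:inv}. Indeed, $\uql$ preserves classes, and for $i\notin I$ no weight of $\cV_\lambda$ has class $[\lambda+\alpha_i]$, which gives $E_ip_\lambda=0=p_\lambda F_i$.

Now let $X$ satisfy \eqref{eq:inv}. For each $i$, the map $XF_i$ is either $F_iX$ or $0$, so by (HW) the map $X$ vanishes as soon as $Xv_\mu=0$. The vector $Xv_\mu$ has weight $\mu$. It is killed by every $E_i$, because $E_iX$ is either $XE_i$ or $0$. By (HW) again, $Xv_\mu=t\,v_\lambda$ for a scalar $t$, and $t=0$ unless $\mu=\lambda$. If $\mu\neq\lambda$, it follows that $X=0$. If $\mu=\lambda$, then $X-tp_\lambda$ satisfies \eqref{eq:inv} and kills $v_\lambda$, so $X=tp_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The weights of $\cV_\lambda$ have class at most $[\lambda]$, so $\Delta(A_\lambda)$ lies in degrees at most $[\lambda]$. Hence $\Delta(A_{\leq d})$ lies in degrees at most $d$, and $\pi_d\circ\Delta$ kills $A_{<d}$. We obtain a graded linear map $\Phi:\gr_I(\OqG)\to R$ with $\Phi(1)=1$.

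If $d'\leq d$, $e'\leq e$ and $d'+e'=d+e$, then $d'=d$ and $e'=e$. Therefore, for $a\in A_{\leq d}$ and $b\in A_{\leq e}$,
\[ \pi_{d+e}\big(\Delta(ab)\big)=\pi_{d+e}\big(\Delta(a)\Delta(b)\big)=\pi_d\big(\Delta(a)\big)\,\pi_e\big(\Delta(b)\big). \]
Thus $\Phi$ is a homomorphism of algebras.

Finally, \eqref{eq:coproduct} gives
\begin{equation}\label{eq:Phi}
\Phi(c_{f,v})=f\ot p_\lambda\ot v\qquad(f\in\cV_\lambda^*,\ v\in\cV_\lambda).
\end{equation}
This formula shows that $\Phi$ is equivariant and, since $p_\lambda\neq0$, injective. By Lemma \ref{lem:invariants}, its image is the space of invariants. In particular, the invariants form a graded subalgebra of $R$, and $\Phi$ is an isomorphism onto it.
\end{proof}

\begin{example}
If $I=\{1,\dots,r\}$, then $p_\lambda=\id$ and $\Phi$ is the coproduct itself. If $I=\emptyset$, then $p_\lambda$ projects onto the highest weight line, and $\Phi(c_{f,v})=c_{f,v_\lambda}\ot c_{v^\lambda,v}$, where $v^\lambda$ is the functional dual to $v_\lambda$ in a weight basis. For any $I$, expanding $p_\lambda$ in dual bases turns \eqref{eq:Phi} into the formula that defines $\Phi$ in \cite{Ganev}.
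\end{example}

\begin{rmk}\label{rmk:conventions}
We make two comments on the algebra $\uqulu$.
\begin{enumerate}
\item In \cite{Ganev}, the algebras $U_q(\mathfrak u)$ and $U_q(\mathfrak u^-)$ are generated by the $E_i$ and the $F_i$ with $i\notin I$, respectively, and $\uqulu$ is mapped to $U_q(\g\times\g)$ by the rule $x\ot y\ot z\mapsto xy\ot yz$. The repeated $y$ must be read as a coproduct, which is how it acts in the proof given there. The elements $xy_{(1)}\ot y_{(2)}z$ generate exactly the subalgebra used above.
\item One may prefer $U_q(\mathfrak u)$ and $U_q(\mathfrak u^-)$ to contain root vectors for all roots of the nilradicals. This does not change the invariants. If $x,z\in\uqg$ have weights $\beta$ and $-\beta$ with $[\beta]>0$, then $xp_\lambda=0=p_\lambda S(z)$, because no weight of $\cV_\lambda$ has class $[\lambda+\beta]$. So the theorem holds with either convention.
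\end{enumerate}
\end{rmk}

\begin{rmk}
The factor $\cV_\lambda^*$ plays only a passive role in the proof. Let $M=\bigoplus_{\lambda\in\Lambda^+} M_\lambda\ot\cV_\lambda$ be any $\uqg$-module algebra, with multiplicity spaces $M_\lambda$, filtered in the same way by the classes $[\lambda]$. Its coaction $M\to M\ot A$ is an algebra homomorphism, given by $m\ot v\mapsto m\ot\id_{\cV_\lambda}\ot v$. Replacing $\cV_\lambda^*$ by $M_\lambda$ and $\Delta$ by the coaction, the same proof gives
\[ \gr_I(M)\simeq\big(M\ot\OqG\big)^{\uqulu}. \]
For $I=\emptyset$, this is a quantum form of Popov's description of $\gr M$.
\end{rmk}

\section{The case of $\SL_2$}\label{sec:sl2}

Take $G=\SL_2$ and $I=\emptyset$, and identify $\Lambda$ with $\mathbb Z$. Let $e_1,e_2$ be the standard basis of $\cV_1$, of weights $1$ and $-1$. The algebra $\cO_q(\SL_2)$ is generated by
\[ a=c_{e^1,e_1},\qquad b=c_{e^1,e_2},\qquad c=c_{e^2,e_1},\qquad d=c_{e^2,e_2}, \]
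and its relations include $ab=qba$ and $ad-qbc=1$. The coproduct is
\begin{align*}
\Delta(a)&=a\ot a+b\ot c, & \Delta(b)&=a\ot b+b\ot d,\\
\Delta(c)&=c\ot a+d\ot c, & \Delta(d)&=c\ot b+d\ot d.
\end{align*}
In each formula, the first term has degree $1$ and the second has degree $-1$. Keeping the first terms, we find
\[ \Phi(a)=a\ot a,\qquad\Phi(b)=a\ot b,\qquad\Phi(c)=c\ot a,\qquad\Phi(d)=c\ot b. \]
The quantum determinant relation degenerates to $ad-qbc=0$ in the associated graded algebra, and correspondingly
\[ \Phi(a)\Phi(d)-q\,\Phi(b)\Phi(c)=ac\ot(ab-qba)=0. \]
Thus $\Phi$ is the quantum Segre map for $\mathbb P^1\times\mathbb P^1$ that appears in \cite[Section 5.2]{Ganev}.

\end{document}
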